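# A short proof of the De Philippis–Maggi theorem on Young's law in anisotropic capillarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis and Maggi proved that an almost-minimizer of an anisotropic capillarity energy is $C^{1,1/2}$ up to the wall, and obeys Young's law, outside a closed $\mathcal H^{n-2}$-null subset of the contact line. We give a short, self-contained proof with the same hypotheses and conclusions. It rests on two comparisons. Cutting the set with a nearly flat cone gives the ε-regularity theorem. Translating the set into and out of the wall shows that this theorem applies almost everywhere on the contact line.

## 1. Introduction

### 1.1 The theorem

Let $n\ge2$, let $A\subset\mathbb R^n$ be open, and let $H=\{x_1>0\}$, with outer normal $\nu_H=-e_1$. We call $\partial H$ the *wall*.

A *regular elliptic integrand* with constants $\lambda\ge1$ and $\ell\ge0$ is a function $\Phi$ on $\overline{A\cap H}\times\mathbb R^n$ with the following properties. In the second variable it is convex, positively one-homogeneous, and $C^{2,1}$ on the unit sphere $\mathbb S$. For $\nu,\tilde\nu\in\mathbb S$ and $v\in\mathbb R^n$,

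$$
\begin{gathered}
\lambda^{-1}\le\Phi(x,\nu)\le\lambda,\qquad \nabla^2\Phi(x,\nu)v\cdot v\ge\lambda^{-1}|v-(v\cdot\nu)\nu|^2,\\
|\nabla\Phi(x,\nu)|+\|\nabla^2\Phi(x,\nu)\|+\frac{\|\nabla^2\Phi(x,\nu)-\nabla^2\Phi(x,\tilde\nu)\|}{|\nu-\tilde\nu|}\le\lambda,\\
|\Phi(x,\nu)-\Phi(y,\nu)|+|\nabla\Phi(x,\nu)-\nabla\Phi(y,\nu)|\le\ell|x-y|.
\end{gathered}
$$

Derivatives of $\Phi$ always refer to the second variable. Surface integrals are taken with respect to $\mathcal H^{n-1}$.

Let $\sigma$ be a Lipschitz function on $A\cap\partial H$ with

$$-\Phi(x,-\nu_H)<\sigma(x)<\Phi(x,\nu_H).\tag{1}$$

Define

$$\mathcal F(E;W)=\int_{\partial^*E\cap H\cap W}\Phi(x,\nu_E)+\int_{\partial^*E\cap\partial H\cap W}\sigma .$$

A set $E\subset H$ of locally finite perimeter in $A$ is a *$(\Lambda,r_0)$-minimizer* if
$$\mathcal F(E;W)\le\mathcal F(F;W)+\Lambda|E\Delta F|$$
whenever $F\subset H$, $E\Delta F\Subset W\Subset A$, and $W$ is open with diameter less than $2r_0$.

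**Theorem** (De Philippis–Maggi [1, Theorem 1.10]). *Let $E$ be a $(\Lambda,r_0)$-minimizer, identified with its set of points of density one. Put $M=A\cap\overline{\partial E\cap H}$ and $\Gamma=M\cap\partial H$.*

*(a) There is an open set $A'$ with $A\cap\partial H\subset A'\subset A$ such that $E\cap A'$ is open.*

*(b) The set $\partial E\cap\partial H$ has locally finite perimeter in $A\cap\partial H$, and its boundary relative to $A\cap\partial H$ is $\Gamma$.*

*(c) There is a relatively closed set $\Sigma\subset\Gamma$ with $\mathcal H^{n-2}(\Sigma)=0$ such that, near each $x\in\Gamma\setminus\Sigma$, the set $M$ is a $C^{1,1/2}$ hypersurface with boundary, and Young's law $\nabla\Phi(x,\nu_E(x))\cdot\nu_H=\sigma(x)$ holds.*

### 1.2 Previous work

For the area integrand, special cases were proved by Taylor [3] ($n=3$), Caffarelli and Friedman [4] (sessile drops), and Grüter and Jost [5] ($\sigma=0$). The general theorem is from [1]. De Philippis and Maggi later showed that $\mathcal H^{n-3}(\Sigma)=0$ [2]. That refinement uses the Theorem as an input, and we do not reprove it.

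In the isotropic case there are now ε-regularity theorems based on partial Harnack inequalities [7] and on Allard's method [8], as well as better dimension bounds [9]. For anisotropic problems with a fixed boundary, Novack and Resende [10] recently obtained flat blow-ups from a Hopf lemma and iterated blow-ups. None of these results gives the Theorem. The only proof of it that I know is the original one.

### 1.3 What is new

The statement is that of [1]. The contribution is the proof, which has two new ingredients.

1. **The flat cone lemma (Lemma 2).** We run the usual proof of the density estimates with cones of small slope in place of balls. This gives a Caccioppoli inequality and a density estimate that survives stretching in the normal direction.
2. **The boundary layer lemma (Lemma 8).** Two opposite translations show that a thin layer along the wall has asymptotically the least energy compatible with the wetted region. By strict convexity, the normal in the layer is then asymptotically the one prescribed by Young's law.

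They replace the main steps of [1] as follows.

| Step | In [1] | Here |
|---|---|---|
| Caccioppoli inequality | polyhedral approximation, interpolated competitors, a covering argument | Lemma 2 |
| Linearization | Lipschitz approximation, harmonic approximation | $L^1$-compactness of the stretched sets, Lemma 2 |
| Iteration | boundary and interior iterations in changing coordinates, then matched | one iteration |
| Relative boundary in (b) | nonlinear Dirichlet problem, comparison lemma, strong maximum principle | Lemma 2 |
| $\mathcal H^{n-2}(\Sigma)=0$ | wedge property, Hopf's lemma, iterated extremal blow-ups after Hardt [6] | Lemma 8 and a count of disjoint balls |

We use no interior regularity theorem, compactness theorem for minimizers, Harnack inequality or maximum principle.

Several ideas are borrowed, although every step is proved here. Absorbing $\sigma$ into $\Phi$, and pushing $E$ into the wall to bound the area of a layer, come from [1, Lemmas 6.1 and 2.10]. Density estimates and harmonic limits go back to De Giorgi [11]. Improvement of flatness in the uniform norm follows the scheme of Savin [12] and De Silva [13], with Lemma 2 in place of their Harnack inequalities. Cancelling first-order terms by opposite translations is a familiar device; see [14]. The end of Lemma 8 is Reshetnyak's strict convexity argument.

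### 1.4 Standard facts

Write $P(F;W)$ for perimeter, $\bar x=x-x_1e_1$, and $x'=(x_1,\dots,x_{n-1})$. We use the Gauss–Green and coarea formulas, the formulas for reduced boundaries of intersections, unions and differences, and the $L^1$-compactness of sets of bounded perimeter [15, 16]. We also use these textbook facts.

**(S1)** If $V$ is a bounded subset of a half-space $H$, then $|V|^{1-1/n}\le C_nP(V;H)$. In a half-ball $B^+$, we have $\min\{|F\cap B^+|,|B^+\setminus F|\}^{1-1/n}\le C_nP(F;B^+)$.

**(S2)** An orientation-preserving diffeomorphism $f$ maps $\partial^*F$ onto $\partial^*f(F)$, up to null sets. It transforms $\nu_F\,d\mathcal H^{n-1}$ into $(\operatorname{cof}Df)\nu_F\,d\mathcal H^{n-1}$, where $\operatorname{cof}L=(\det L)L^{-T}$.

**(S3)** If $X\in C_c^\infty(W;\mathbb R^n)$ and $f_t=\mathrm{id}+tX$, then $|F\Delta f_t(F)|\le2|t|\,\|X\|_\infty P(F;W)$ for $|t|$ small depending on $X$. (For smooth functions in place of $1_F$, integrate along $t\mapsto f_t(x)$; then approximate.)

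**(S4)** Let $F\subset H=\{x_1>0\}$ have trace $T=\partial^*F\cap\partial H$. If $B$ is a ball centred on the wall and $B^s=B\cap\{0<x_1<s\}$, then $\int_{B^s}|1_F(x)-1_T(\bar x)|\,dx\le sP(F;B^s)$.

**(S5)** A bounded distributional solution of a constant-coefficient elliptic equation $\sum Q_{ik}\partial_i\partial_ku=0$ is smooth and satisfies interior derivative estimates. (It is harmonic after a linear change of variables.)

## 2. Preliminaries

### 2.1 Removing σ

The Theorem is local, so we work near a point $0\in A\cap\partial H$. By homogeneity, $\partial_1\Phi(0,\pm e_1)=\pm\Phi(0,\pm e_1)$. So (1) provides a sign and $t\in[0,1)$ such that $a=t\nabla\Phi(0,\pm e_1)$ has $a_1=-\sigma(0)$. Set

$$Y(x)=(\sigma(\bar x)-\sigma(0))e_1-a,\qquad\Psi(x,\xi)=\Phi(x,\xi)+Y(x)\cdot\xi .$$

Convexity gives $\Psi(0,\xi)\ge(1-t)\Phi(0,\xi)$. Hence $\Psi$ is a regular elliptic integrand near $0$, with new constants.

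The field $Y$ is Lipschitz and divergence-free, and $Y_1=\sigma$ on the wall. By Gauss–Green, replacing $(\Phi,\sigma)$ by $(\Psi,0)$ does not change the differences $\mathcal F(F;W)-\mathcal F(E;W)$. Young's law becomes $\partial_1\Psi(x,\nu_E)=0$. From now on we write $\Phi$ for $\Psi$.

### 2.2 Standing assumptions

Constants are *universal* if they depend only on $n$ and $\lambda$. The letters $c,C$ denote positive universal constants.

After rescaling a small ball to $B_1$, we are in the following situation with $d=0$. We allow any $d\ge0$ so that we can recentre at points off the wall.

- $H=\{x_1>-d\}$, and $\Phi$ is a regular elliptic integrand on $\overline{B_1\cap H}$ with constants $\lambda$ and $\kappa$. Here $\kappa\le\kappa_0$, where $\kappa_0\le1$ is a universal constant fixed in Lemma 1.
- $E\subset B_1\cap H$ has finite perimeter in $B_1$ and equals its set of points of density one.
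- With $S=\partial^*E\cap B_1\cap H$ and $\nu=\nu_E$,

$$\int_S\Phi(x,\nu)\le\int_{\partial^*F\cap B_1\cap H}\Phi(x,\nu_F)+\kappa|E\Delta F|\qquad\text{if }F\subset H,\ E\Delta F\Subset B_1.\tag{2}$$

We write $T=\partial^*E\cap B_1\cap\partial H$ and $\mathcal A(W)=\mathcal H^{n-1}(S\cap W)$.

Rescaling a ball $B_r(x)\subset B_1$ with $x\in\overline H$ to $B_1$ preserves these assumptions and replaces $\kappa$ by $\kappa r$. They are also preserved by orthogonal maps fixing $e_1$, and by passing to the *complement* $(B_1\cap H)\setminus E$ with the integrand $\Phi(x,-\xi)$.

### 2.3 Two consequences of ellipticity

The Hessian of $\Phi(x,\cdot)$ lies between $\lambda^{-1}$ and $\lambda$ times that of the Euclidean norm. Comparing Taylor remainders gives

$$\frac1{2\lambda}|\nu-\omega|^2\le\Phi(x,\nu)-\nabla\Phi(x,\omega)\cdot\nu\le\frac\lambda2|\nu-\omega|^2\qquad(\nu,\omega\in\mathbb S).\tag{3}$$

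Call $\omega\in\mathbb S$ a *Young normal at $x$* if $\partial_1\Phi(x,\omega)=0$.

**(Y)** *If $\omega\in\mathbb S$ and $|\partial_1\Phi(x,\omega)|$ is universally small, then $|\bar\omega|\ge c$, and there is a Young normal at $x$ within distance $C|\partial_1\Phi(x,\omega)|$ of $\omega$.*

Indeed, $\lambda^{-1}\le\nabla\Phi(x,\omega)\cdot\omega\le|\partial_1\Phi(x,\omega)|+\lambda|\bar\omega|$, so $|\bar\omega|\ge c$. Ellipticity then gives $\partial_1^2\Phi(x,\omega+te_1)\ge c$ for $|t|\le1$. Thus $\partial_1\Phi(x,\omega+te_1)=0$ for some $|t|\le C|\partial_1\Phi(x,\omega)|$, and we normalize this vector.

### 2.4 Cutting with a convex set

**Lemma 1.** *Let $K$ be open and convex, with inner normal $N$. Suppose that $V=E\cap K\Subset B_1$ and $\mathcal H^{n-1}(\partial K\cap(S\cup T))=0$. Put $\beta=\mathcal H^{n-1}(E\cap\partial K)$. Then*

$$|V|+|V|^{1-1/n}+\mathcal A(K)\le C\beta.\tag{4}$$

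*If $a\in\mathbb R^n$, and either $a_1=0$ or $\mathcal H^{n-1}(T)=0$, then*

$$\int_{S\cap K}\big(\Phi(x,\nu)-a\cdot\nu\big)\le\int_{E\cap\partial K}\big(\Phi(x,N)-a\cdot N\big)+\kappa|V|.\tag{5}$$

*Proof.* Taking $F=E\setminus K$ in (2) gives (5) with $a=0$. Gauss–Green on $V$ gives $\int_{S\cap K}a\cdot\nu=\int_{E\cap\partial K}a\cdot N$, because the wall contributes nothing. This proves (5).

By (5) with $a=0$, we have $P(V;H)=\mathcal A(K)+\beta\le C\beta+C\kappa|V|$. By (S1), $|V|\le C|V|^{1-1/n}\le CP(V;H)$. For $\kappa_0$ small the term $C\kappa|V|$ is absorbed, and (4) follows. ∎

Let $M$ be the set of points of $B_1$ in every neighbourhood of which both $E$ and its complement have positive volume. This set is relatively closed and contains $S$. Let $\Gamma=M\cap\partial H$.

Let $B_r(x)\subset B_1$, and apply (4) to $K=B_t(x)$ for almost every $t<r$. This gives $\mathcal A(B_t(x))\le Ct^{n-1}$, and $m^{1-1/n}\le Cm'$ for $m(t)=|E\cap B_t(x)|$. Integrate, and do the same for the complement. We obtain

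$$
\begin{aligned}
&\mathcal A(B_r(x))\le Cr^{n-1},\\
&|B_r(x)\cap E|\ge cr^n\ \text{ and }\ |B_r(x)\cap H\setminus E|\ge cr^n&&\text{if }x\in M,\\
&\mathcal A(B_r(x))\ge cr^{n-1}&&\text{if }x\in\Gamma.
\end{aligned}\tag{6}
$$

The third line follows from the second and (S1). The first line also gives $P(E;B_1)\le C$.

By (6), no point of $M$ belongs to $E$. Near any other point of $B_1$, the set $E$ is either empty or all of $H$. So **$E$ is open**, and $\partial E\cap B_1\cap H\subset M$. Conversely, if $x\in M$, each connected set $B_r(x)\cap H$ meets $\partial E$. Thus $M$ agrees in $B_1$ with the set $M$ of the Theorem.

## 3. The flat cone lemma

**Lemma 2.** *Let $\omega\in\mathbb S$, $0<\eta\le\frac12$ and $\kappa\le\eta^2$. Suppose that $\omega$ is a Young normal at $0$, or that $\mathcal H^{n-1}(T)=0$. For $y\in M$ put*

$$K_t=\{x:(x-y)\cdot\omega>\eta(|x-y|-t)\}.$$

*If $\tau>0$ and $E\cap K_\tau\Subset B_1$, then*

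$$\int_{S\cap K_\tau}|\nu-\omega|^2\le C\eta^2\qquad\text{and}\qquad|E\cap K_\tau|\ge c\,\eta\,\tau^n .$$

*Proof.* We have $K_t=\{g<t\}$, where $g(x)=|x-y|-(x-y)\cdot\omega/\eta$ is convex and $0<|\nabla g|\le2/\eta$. The inner normal $N=-\nabla g/|\nabla g|$ satisfies $|N-\omega|\le2\eta$.

For almost every $t\in(0,\tau)$, Lemma 1 applies to $K_t$ with $a=\nabla\Phi(0,\omega)$. Write $V_t=E\cap K_t$ and $\beta(t)=\mathcal H^{n-1}(E\cap\partial K_t)$. By (4), replacing $\Phi(x,\cdot)$ by $\Phi(0,\cdot)$ in (5) and dropping $\kappa|V_t|$ costs at most $C\kappa\beta(t)$. So (3) gives

$$\int_{S\cap K_t}|\nu-\omega|^2\le C\eta^2\beta(t).\tag{7}$$

By convexity, $\beta(t)\le\mathcal H^{n-1}(\partial B_1)$. Letting $t\uparrow\tau$ proves the first claim.

Let $L$ be the linear map that fixes $\omega^\perp$ and sends $\omega$ to $\omega/\eta$. Then $(\operatorname{cof}L)\omega=\omega$ and $\|\operatorname{cof}L\|=1/\eta$, so $|(\operatorname{cof}L)v|\le1+|v-\omega|/\eta$ for every $v$. By (S2), Cauchy–Schwarz, (4) and (7),

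$$P(LV_t;LH)\le\int_{S\cap K_t}\Big(1+\frac{|\nu-\omega|}\eta\Big)+3\beta(t)\le C\beta(t).$$

Let $m(t)=|LV_t|=|V_t|/\eta$. It is positive because $y\in M\cap K_t$, and the coarea formula gives $m'\ge\beta/2$. Now (S1), in the half-space $LH$, gives $m^{1-1/n}\le Cm'$. Hence $m(\tau)\ge c\tau^n$. ∎

## 4. The ε-regularity theorem

Let $x\in M$, $B_r(x)\subset B_1$, $\omega\in\mathbb S$ and $\varepsilon>0$. We say that $E$ is *$\varepsilon$-flat in $B_r(x)$ in direction $\omega$* if:

- **(F1)** $\kappa r\le\varepsilon^2$;
- **(F2)** a point $y\in B_r(x)\cap H$ lies in $E$ if $(y-x)\cdot\omega<-\varepsilon r$, and lies outside $E$ if $(y-x)\cdot\omega>\varepsilon r$;
- **(F3)** if $B_r(x)$ meets the wall, then $\omega$ is a Young normal at $x$.

By (F2), $|(y-x)\cdot\omega|\le\varepsilon r$ for $y\in M\cap B_r(x)$. The next result treats centres on and off the wall together.

**Proposition 3.** *There are universal constants $\theta\in(0,1)$, $\varepsilon_0$ and $C_0$ with the following property. If $E$ is $\varepsilon$-flat in $B_r(x)$ in direction $\omega$ and $\varepsilon\le\varepsilon_0$, then $E$ is $\theta^{1/2}\varepsilon$-flat in $B_{\theta r}(x)$ in a direction $\tilde\omega$ with $|\tilde\omega-\omega|\le C_0\varepsilon$.*

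*Proof.* Rescale so that $B_r(x)=B_1$. If $d<1$, then (F3), (Y) and an orthogonal map fixing $e_1$ let us assume $\omega_n\ge c$. If $d\ge1$, the wall plays no role, so we rotate to get $\omega=e_n$ and then take $H=\{x_1>-1\}$. Thus

$$0\in M,\qquad d\in[0,1],\qquad\omega_n\ge c,\qquad\text{and either }\partial_1\Phi(0,\omega)=0\text{ or }d=1.$$

The universal constants $\theta$ and $C_0$ are specified in Step 4. Suppose that the conclusion fails along a sequence of such configurations with $\varepsilon\to0$. We omit the index, pass to subsequences freely, and mark limits with a star. In particular, $d\to d_*$ and $Q:=\nabla^2\Phi(0,\omega)\to Q_*$.

**Step 1: the stretched sets converge to a subgraph.** Take $y=0$, $\eta=8\varepsilon$ and $\tau=\frac12$ in Lemma 2. By (F2), $E\cap K_\tau\subset B_{5/8}$ and $S\cap B_{1/4}\subset K_\tau$. Therefore

$$\int_{S\cap B_{1/4}}|\nu-\omega|^2\le C\varepsilon^2.\tag{8}$$

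Let $Lx=(x',\,x\cdot\omega/\varepsilon)$. Then $LH=H$, $\det L=\omega_n/\varepsilon$, and

$$(\operatorname{cof}L)\nu=\Big(\frac{\omega_n\nu'-\nu_n\omega'}\varepsilon,\ \nu_n\Big).$$

Write $D_r$ for balls in $\mathbb R^{n-1}$. Fix a universal $r_1>0$ such that the cylinder $\mathcal C=D_{r_1}\times(-2,2)$ lies in $L(B_{1/8})$ for small $\varepsilon$. Put $G=LE\cap\mathcal C$.

By (S2), (6) and (8), $P(G;\mathcal C)\le C$. The positive part of the measure $\partial_n1_G$ in $\mathcal C$ has mass at most $\mathcal H^{n-1}(S\cap B_{1/4}\cap\{\nu_n<0\})$. This is $O(\varepsilon^2)$ by (8), since $\omega_n\ge c$. So $G\to G_*$ in $L^1$, with $\partial_n1_{G_*}\le0$. In view of (F2), up to a null set

$$G_*=\{(z,t)\in\mathcal C:\ z_1>-d_*,\ t<u(z)\}$$

for a measurable function $u$ with $|u|\le1$.

**Step 2: the equation for $u$.** Put

$$a=\nabla\Phi(0,\omega),\qquad\mathcal L=\sum_{i,k<n}Q_{ik}\partial_i\partial_k,\qquad b=(Q_{11},\dots,Q_{1,n-1}).$$

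Since $\omega_n\ge c$, the operator $\mathcal L$ is elliptic with universal constants. In particular, $b_1\ge c$.

Let $\psi\in C_c^\infty(\mathbb R^{n-1})$ satisfy

$$\psi=0\ \text{ on }\{z_1\ge-d,\ |z|\ge r_1/2\},\qquad b\cdot\nabla\psi=0\ \text{ on }\{z_1=-d\}.\tag{9}$$

We regard $\psi$ as a function on $\mathbb R^n$ independent of $x_n$. The $O(\cdot)$ terms below may depend on $\|\psi\|_{C^1}$. Fix $\chi\in C_c^\infty(B_{1/4})$ with $\chi=1$ on $B_{1/8}$. Near each point of $H\cap\{|x\cdot\omega|\le\varepsilon\}$, either $\chi\equiv1$ or $\psi\equiv0$, so $\chi$ will not appear in the formulas.

The maps $f_t=\mathrm{id}+t\chi\psi e_n$ preserve $H$, and on $S$ we have $(\operatorname{cof}Df_t)\nu=\nu-t\nu_n\nabla\psi$. Test (2) with $f_t(E)$, use (S2) and (S3), and let $t\to0^\pm$. This gives

$$\int_S\nu_n\,\nabla\Phi(x,\nu)\cdot\nabla\psi=O(\kappa).$$

By homogeneity $Q\omega=0$, so Taylor's formula gives

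$$\nu_n\nabla\Phi(x,\nu)=\nu_na+\omega_nQ\nu+O(|\nu-\omega|^2+\kappa).$$

Using (8) and (F1), we get

$$\int_SZ\cdot\nu=O(\varepsilon^2),\qquad\text{where }Z=(a\cdot\nabla\psi)e_n+\omega_nQ\nabla\psi .$$

The field $Z$ has divergence $\omega_n\mathcal L\psi$, and by (9) it is tangent to the wall. Its flux through $H\cap\omega^\perp$ is

$$\int_{H\cap\omega^\perp}Z\cdot\omega=\int_{\{z_1>-d\}}a\cdot\nabla\psi\,dz=-a_1\int_{\{z_1=-d\}}\psi\,d\mathcal H^{n-2}=0,$$

because $a_1=0$ or $d=1$. Apply Gauss–Green to $\chi Z$ on $E$ and on $H\cap\{x\cdot\omega<0\}$. Subtract, change variables by $L$, and divide by $\varepsilon$. The result is

$$\int_{\mathcal C}\big(1_G-1_{H\cap\{t<0\}}\big)\,\mathcal L\psi\,dz\,dt=O(\varepsilon).\tag{10}$$

Consider the oblique reflection $Rz=z-2(z_1+d)\,b/b_1$. It is a volume-preserving involution that fixes $\{z_1=-d\}$ and reverses the direction $b$. A direct computation gives $\mathcal L(\varphi\circ R)=(\mathcal L\varphi)\circ R$.

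If $z_1\le-d$, then $|z_1+d|\le|z|$, and so $|Rz|\le C|z|$. Hence there is a universal $\rho\in(0,r_1/6)$ such that $R$ maps $D_{3\rho}\cap\{z_1\le-d\}$ into $D_{r_1/2}$. For every $\varphi\in C_c^\infty(D_{3\rho})$, the function $\psi=\varphi+\varphi\circ R$ then satisfies (9). Passing to the limit in (10) gives

$$\int_{D_{r_1}\cap\{z_1>-d_*\}}u\,\big(\mathcal L_*\varphi+(\mathcal L_*\varphi)\circ R_*\big)\,dz=0 .$$

Extend $u$ to $D_{3\rho}\cap\{z_1<-d_*\}$ by $u=u\circ R_*$. The last identity says that $\mathcal L_*u=0$ in $D_{3\rho}$ in the sense of distributions. By (S5) and the symmetry, $u$ is smooth, and for a universal $C_1$,

$$|\nabla u|+\|\nabla^2u\|\le C_1\ \text{ in }D_{2\rho},\qquad b_*\cdot\nabla u(-d_*e_1)=0\ \text{ if }d_*\le\rho.\tag{11}$$

**Step 3: the convergence is uniform.** We claim that

$$\sup_{y\in M\cap B_\rho}\Big|\frac{y\cdot\omega}\varepsilon-u(y')\Big|\to0.\tag{12}$$

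Otherwise there are points $y\in M\cap B_\rho$ with $Ly\to(z_*,t_*)$, where $|t_*|\le1$ and $t_*\ne u(z_*)$.

Suppose that $t_*>u(z_*)$. Fix $s\in(0,\rho/4)$ so small that $u<t_*-2s$ on $D_{4s}(z_*)$. Then $G_*$ has no volume in the box $\mathcal B=D_{4s}(z_*)\times(t_*-2s,2)$.

Use the cone of Lemma 2 at $y$, with $\eta=\varepsilon/s$ and $\tau=s^2$. Every $x\in E\cap K_\tau$ satisfies

$$2\ge\frac{(x-y)\cdot\omega}\varepsilon>\frac{|x-y|}s-s .$$

Thus $|x-y|<3s$ and $(x-y)\cdot\omega/\varepsilon>-s$. So $E\cap K_\tau\Subset B_1$, and eventually $L(E\cap K_\tau)\subset G\cap\mathcal B$. Lemma 2 gives $|G\cap\mathcal B|\ge cs^{2n-1}$, which contradicts $G\to G_*$.

If $t_*<u(z_*)$, apply the same argument to the complement of $E$ and the direction $-\omega$. This proves (12). Since $0\in M$, it follows that $u(0)=0$.

**Step 4: the new direction.** Fix $\theta\in(0,\rho]$ with $4C_1\theta^2\le\theta^{3/2}$, and let $C_0=3C_1$. Along a subsequence, one of two cases holds throughout:

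- If $d\ge\theta$, put $q=\nabla u(0)$.
- If $d<\theta$, put $q=\nabla u(-d_*e_1)$.

In both cases (11) gives $|q|\le C_1$ and $|u(z)-q\cdot z|\le2C_1\theta^2$ on $D_\theta$. Let $\xi=\omega-\varepsilon(q,0)$.

In the first case $B_\theta$ misses the wall, and we take $\tilde\omega=\xi/|\xi|$. In the second case, (11) gives
$$\partial_1\Phi(0,\xi)=-\varepsilon\,b\cdot q+O(\varepsilon^2)=o(\varepsilon),$$
so (Y) provides a Young normal $\tilde\omega=\xi/|\xi|+o(\varepsilon)$ at $0$. In either case (F3) holds in $B_\theta$, and eventually $|\tilde\omega-\omega|\le C_0\varepsilon$. Condition (F1) holds because $\kappa\theta\le\theta\varepsilon^2$.

By (12), eventually

$$|y\cdot\tilde\omega|\le(2C_1\theta^2+o(1))\,\varepsilon\le\theta^{3/2}\varepsilon\qquad\text{for }y\in M\cap B_\theta .$$

So each of the two convex sets $B_\theta\cap H\cap\{\pm y\cdot\tilde\omega>\theta^{3/2}\varepsilon\}$ misses $M$, and is therefore contained in $E$ or disjoint from it. These sets contain the points $\pm\frac\theta2e_n+\varepsilon e_1$. By (F2) in $B_1$, the upper point lies outside $E$ and the lower point lies in $E$. Thus (F2) holds in $B_\theta$ with flatness $\theta^{1/2}\varepsilon$. This contradicts the choice of the sequence. ∎

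From now on $H=\{x_1>0\}$. Call a point of $\Gamma$ *regular* if, near it and after an orthogonal map fixing $e_1$,

$$E=\{x_1>0,\ x_n<h(x')\},\qquad M=\{x_1\ge0,\ x_n=h(x')\},$$

where $h\in C^{1,1/2}$ and the upward normal of the graph is a Young normal at each point of $\Gamma$. Let $\Sigma$ be the set of the other points of $\Gamma$. It is relatively closed.

**Corollary 4.** *There is a universal $\varepsilon_1>0$ such that, if $x\in\Gamma$ and $E$ is $\varepsilon_1$-flat in some ball $B_r(x)$, then $x$ is regular.*

*Proof.* Write $\varepsilon=\varepsilon_1$. We may assume that $B_r(x)=B_1$ and that the direction $\omega$ has $\omega_n\ge c$.

Let $x\in M\cap B_{1/2}$. Then $|\partial_1\Phi(x,\omega)|\le\kappa\le\varepsilon^2$. By (Y), $E$ is $C\varepsilon$-flat in $B_{1/2}(x)$ in a direction within $C\varepsilon^2$ of $\omega$.

Iterating Proposition 3 shows that $E$ is $C\varepsilon\theta^{k/2}$-flat in $B_{\theta^k/2}(x)$ for every $k$. The directions converge at the rate $C\varepsilon\theta^{k/2}$ to a vector $\omega(x)$ with $|\omega(x)-\omega|\le C\varepsilon$. By (F3), $\omega(x)$ is a Young normal at $x$ if $x\in\Gamma$. Choosing the scale comparable to $|y-x|$, we get

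$$|(y-x)\cdot\omega(x)|\le C\varepsilon|y-x|^{3/2}\qquad(x,y\in M\cap B_{1/4}).\tag{13}$$

For small $\varepsilon$ this implies $|y_n-x_n|\le C|y'-x'|$.

Let $|z|$ be small and $z_1>0$. By (F2), the segment $\{z\}\times[-\frac18,\frac18]$ starts in $E$ and ends outside $E$. It therefore meets $M$, and by the last inequality it does so at exactly one point $(z,h(z))$. Since $M$ is closed, the segments with $z_1=0$ also meet $M$ exactly once. So near $0$, $M$ is the graph of a Lipschitz function $h$, and $E$ is the region below it.

Let $(-p(z),1)$ be the positive multiple of $\omega(z,h(z))$ with last coordinate $1$. By (13),

$$|h(w)-h(z)-p(z)\cdot(w-z)|\le C|w-z|^{3/2}.$$

Thus $\nabla h=p$. Subtract the expansions at two points $z$ and $\tilde z$, and evaluate at $w=z$ and at $w=z+|z-\tilde z|e_i$ for $i<n$. This gives $|p(z)-p(\tilde z)|\le C|z-\tilde z|^{1/2}$. ∎

**Corollary 5.** *There is a universal $\delta>0$ such that, if $x\in\Sigma$, $B_r(x)\subset B_1$, $r\le\delta$ and $\omega\in\mathbb S$, then*

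$$\int_{S\cap B_r(x)}\big(|\nu-\omega|+|\partial_1\Phi(y,\nu)|\big)\,d\mathcal H^{n-1}(y)\ge\delta r^{n-1}.$$

*Proof.* Otherwise, rescaling gives a sequence of configurations with $0\in\Sigma$ and $\kappa\to0$, along which the integral over $S$ tends to zero. We may assume that $\omega\to\omega_*$ and that $E\to E_*$ in $L^1$.

We have $|\partial_1\Phi(0,\omega)|\le|\partial_1\Phi(y,\nu)|+C|\nu-\omega|+\kappa$. Averaging over $S$ and using $\mathcal A(B_1)\ge c$ gives $\partial_1\Phi(0,\omega)\to0$. By (Y), there are Young normals $\tilde\omega$ at $0$ with $\tilde\omega\to\omega_*$.

In the convex set $B_1\cap H$, the derivative $D1_{E_*}$ equals $-\omega_*$ times a nonnegative measure. So $E_*=\{x\cdot\omega_*<t\}$ there, for some $t$. By the volume bounds in (6), every limit in $B_1$ of points of $M$ lies on the plane $\{x\cdot\omega_*=t\}$. In particular $t=0$.

The two convex sets $B_{1/2}\cap H\cap\{\pm x\cdot\omega_*>\varepsilon_1/4\}$ therefore eventually miss $M$. By $L^1$-convergence, the upper one is eventually disjoint from $E$ and the lower one is contained in $E$. So $E$ is eventually $\varepsilon_1$-flat in $B_{1/2}$ in direction $\tilde\omega$. By Corollary 4, this contradicts $0\in\Sigma$. ∎

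## 5. The boundary layer

Let $U=B_{1/2}$.

### 5.1 Pushing into the wall

Let $W\subset B_1$ be open, and let $\zeta\in C_c^\infty(W)$ with $0\le\zeta\le1$. Put

$$f_t=\mathrm{id}+t\zeta e_1,\qquad J(t)=\int_S\Phi\big(x,(\operatorname{cof}Df_t)\nu\big).$$

Here $(\operatorname{cof}Df_t)\nu=\nu+t(\partial_1\zeta\,\nu-\nu_1\nabla\zeta)$. So $J$ is differentiable at $0$, and $|J(t)-J(0)|\le C_\zeta|t|$, where $C_\zeta$ depends only on $n$, $\lambda$ and $\zeta$.

For small $s>0$, test (2) with $F=f_{-s}(E)\cap H$. The boundary of $F$ in $H$ is $f_{-s}(S\cap\{x_1>s\zeta\})$, because the rest of $S$ has left $H$. The volume term, estimated by (S3), and the displacement of the base point of $\Phi$ together cost at most $CsP(E;W)$. Hence

$$(1-C_\zeta s)\int_{S\cap\{x_1\le s\zeta\}}\Phi(x,\nu)\le J(-s)-J(0)+CsP(E;W).\tag{14}$$

Take $W=B_1$ and a fixed $\zeta$ equal to $1$ on $U$. Using (6) when $s$ is not small, we get

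$$\mathcal A(U\cap\{x_1<s\})\le Cs\qquad\text{for all }s>0.\tag{15}$$

Define measures $\mu_s$ on $(U\cap\overline H)\times\mathbb S$ by

$$\int\varphi\,d\mu_s=\frac1s\int_{S\cap U\cap\{x_1<s\}}\varphi(x,\nu(x)).$$

By (15), they converge weakly-* along some sequence $s\to0$ to a finite measure $\mu$, which is concentrated on $\Gamma\times\mathbb S$. All limits in $s$ below are taken along this sequence. We write $(x,\xi)$ for the variables of $\mu$.

**Lemma 6.** *Let $K\subset\Gamma\cap U$ be compact, and let $\varphi\ge0$ be continuous. Suppose that $\int_{S\cap B_s(x)}\varphi(y,\nu)\ge cs^{n-1}$ for all small $s$ and all $x\in K$. Then*
$$\mathcal H^{n-2}(K)\le C\int_{K\times\mathbb S}\varphi\,d\mu .$$

*Proof.* Take a maximal disjoint family of balls of radius $s$ centred on $K$, and let $k_s$ be their number. The doubled balls cover $K$. Let $K^r$ be the closed $r$-neighbourhood of $K$, with $r$ small. For small $s<r$ we have $c\,k_ss^{n-2}\le\int_{K^r\times\mathbb S}\varphi\,d\mu_s$. Let $s\to0$, and then $r\to0$. ∎

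Taking $\varphi=1$ and using (6) gives

$$\mathcal H^{n-2}(\Gamma\cap U)<\infty,\qquad\text{and so}\qquad\mathcal H^{n-1}(\Gamma\cap U)=0.\tag{16}$$

### 5.2 The wetted region

**Lemma 7.** *In $U\cap\partial H$, the set $\partial E\cap\partial H$ agrees with $T$ up to an $\mathcal H^{n-1}$-null set, has finite perimeter, and has relative boundary $\Gamma$. If $\gamma$ is the perimeter measure of $T$ in the wall and $\nu_T\perp e_1$ is its outer normal, then*

$$\int_{K\times\mathbb S}\bar\xi\,d\mu=\int_K\nu_T\,d\gamma\qquad\text{for every Borel set }K\subset U\cap\partial H.\tag{17}$$

*Proof.* Let $\varphi\in C_c^1(U)$ and $k\ge2$. By Gauss–Green on $E\cap\{x_1<s\}$ and by (S4),

$$\int\varphi(x)\,\xi_k\,d\mu_s=\frac1s\int_{E\cap\{x_1<s\}}\partial_k\varphi\,dx\longrightarrow\int_T\partial_k\varphi .$$

So $T$ has finite perimeter in $U\cap\partial H$, and (17) holds.

A point of the wall outside $\Gamma$ is either *wet*, meaning that $E$ coincides with $H$ near it, or *dry*, meaning that $E$ is empty near it. Both conditions are open, and $\partial E\cap\partial H$ consists of the points that are not dry. So its relative boundary lies in $\Gamma$, and by (16) it agrees almost everywhere with $T$.

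It remains to show that each $x\in\Gamma\cap U$ is a limit of dry points. Suppose not. By (16), the complement of $E$ has null trace near $x$. Let $\eta>0$ be small. Pass to the complement and rescale a small ball about $x$, so that $0\in M$, $\mathcal H^{n-1}(T)=0$ and $\kappa\le\eta^2$.

Apply Lemma 2 with $y=0$, $\omega=-e_1$ and $\tau=\frac12$. Here $E\cap K_\tau\subset U\cap\{x_1<\eta\}$. Together with (S4) and (15), the lemma gives

$$c\eta\le|E\cap U\cap\{x_1<\eta\}|\le\eta\,\mathcal A(U\cap\{x_1<\eta\})\le C\eta^2 .$$

The constants are universal, so this is false for small $\eta$. ∎

### 5.3 Pulling out of the wall

For $\gamma$-almost every $x$, the function $t\mapsto\Phi(x,\nu_T(x)+te_1)$ is strictly convex and coercive. Let $\omega_T(x)$ be the unit vector in the direction of the minimizing vector $\nu_T(x)+te_1$. It is a Borel function of $x$, and it is a Young normal at $x$. Put $a(x)=\nabla\Phi(x,\omega_T(x))$. By homogeneity,

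$$a_1(x)=0,\qquad\min_t\Phi(x,\nu_T(x)+te_1)=a(x)\cdot\nu_T(x).\tag{18}$$

**Lemma 8.** *For $\mu$-almost every $(x,\xi)$, the vector $\omega_T(x)$ is defined and $\xi=\omega_T(x)$.*

*Proof.* Fix a vector $w\perp e_1$ and put $\nu_w=\nu_T-(w\cdot\nu_T)e_1$. We first show that

$$\int_{K\times\mathbb S}\Phi\,d\mu\le\int_K\Phi(x,\nu_w)\,d\gamma\qquad\text{for every compact }K\subset\Gamma\cap U.\tag{19}$$

Continue $E$ behind the wall by an oblique cylinder over its trace:

$$\hat E=E\cup\{y-t(e_1+w):\ y\in T\cap U,\ t\ge0\}.$$

By Lemma 7, $\hat E$ has finite perimeter in every sufficiently small open neighbourhood $W\Subset U$ of $K$. It has no perimeter on $W\cap\partial H$, because its traces from the two sides agree. Behind the wall its vector area element is $\nu_w(y)\,d\gamma(y)\,dt$. This follows from (S2) applied to the shear $x\mapsto x+x_1w$.

Choose $\zeta$ as in §5.1, equal to $1$ near $K$. Dividing (14) by $s$ and letting $s\to0$ gives

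$$\int_{K\times\mathbb S}\Phi\,d\mu\le-J'(0)+CP(E;W).\tag{20}$$

Now test (2) with $F=f_s(\hat E)\cap H$. By (S3), $|E\Delta F|\le2sP(\hat E;W)$. The boundary of $F$ in $H$ has two parts.

- The first is $f_s(S)$. Its energy is at most $J(s)+CsP(E;W)$.
- The second is $f_s(\partial^*\hat E\cap\{-s\zeta<x_1<0\})$. For small $s$ it involves only parameters $y\in W$ and $0<t<s$. So its energy is at most $s\int_W\Phi(y,\nu_w)\,d\gamma+o(s)$.

Subtract $J(0)$ in (2), divide by $s$, and let $s\to0$. We get

$$0\le J'(0)+\int_W\Phi(y,\nu_w)\,d\gamma+CP(E;W)+CP(\hat E;W).\tag{21}$$

Add (20) and (21). The term $J'(0)$ cancels, and nothing that remains depends on $\zeta$. Now shrink $W$ to $K$. Both perimeters tend to zero, since $\mathcal H^{n-1}(K)=0$ by (16). This proves (19).

By (19) and inner regularity, the measure $K\mapsto\int_{K\times\mathbb S}\Phi\,d\mu$ is absolutely continuous with respect to $\gamma$, with density at most $\Phi(x,\nu_w)$. In particular, $\omega_T(x)$ is defined $\mu$-almost everywhere.

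Let $w$ range over a countable dense subset of $e_1^\perp$. The numbers $w\cdot\nu_T(x)$ are then dense in $\mathbb R$, so the density is at most the minimum in (18). Using (17) and $a_1=0$,

$$\int\Phi(x,\xi)\,d\mu\le\int a\cdot\nu_T\,d\gamma=\int a(x)\cdot\xi\,d\mu .$$

By (3), this forces $\int|\xi-\omega_T(x)|^2\,d\mu=0$. ∎

## 6. Proof of the Theorem

We first show that $\mathcal H^{n-2}(\Sigma\cap U)=0$. Let $\mu_0$ be the projection of $\mu$ to the wall, and let $\omega\in\mathbb S$.

By Corollary 5, Lemma 6 applies to every compact $K\subset\Sigma\cap U$, with $\varphi(x,\xi)=|\xi-\omega|+|\partial_1\Phi(x,\xi)|$. By Lemma 8, $\varphi=|\omega_T(x)-\omega|$ holds $\mu$-almost everywhere. Therefore

$$\mathcal H^{n-2}(K)\le C\int_K|\omega_T-\omega|\,d\mu_0 .$$

By (16) and inner regularity, this holds for all Borel sets $K\subset\Sigma\cap U$.

Set $\omega_T=e_n$ wherever it was undefined. Given $\eta>0$, split $\Sigma\cap U$ into finitely many Borel sets, on each of which $\omega_T$ is within $\eta$ of a fixed unit vector. Summing over these sets gives $\mathcal H^{n-2}(\Sigma\cap U)\le C\eta\,\mu_0(U)$. Since $\eta$ is arbitrary, $\mathcal H^{n-2}(\Sigma\cap U)=0$.

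Now return to the original problem. By §2.1 and §2.2, each point of $A\cap\partial H$ is the centre of a ball that corresponds to $U$ after rescaling. Countably many of these balls cover $A\cap\partial H$. Let $A'$ be their union.

Statement (a) was proved in §2.4, and statement (b) is Lemma 7. On the wall, being a Young normal for the modified integrand means exactly that $\nabla\Phi(x,\nu_E)\cdot\nu_H=\sigma(x)$ for the original one. So the notion of regular point does not depend on the ball. The set $\Sigma$ of non-regular points of $\Gamma$ is relatively closed, and it is $\mathcal H^{n-2}$-null in each ball. This proves (c). ∎
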